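# A one-page proof of blow-up for the mass-critical inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardoso and Farah proved that every negative-energy $H^1$ solution of the mass-critical inhomogeneous nonlinear Schrödinger equation blows up in finite time, without assuming symmetry or finite variance. We give a one-page proof from the virial identity and the $L^1$ Sobolev inequality. It uses one fixed weight, treats all dimensions at once, and involves no decomposition of space. It also gives an explicit bound on the total lifespan in terms of the mass and the energy.

## 1. Introduction

Let $N\ge1$ and $0<b<2$, and put $\alpha=(4-2b)/N$ and $p=\alpha+2$. We consider

$$
i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0,\qquad u(0)=u_0\in H^1(\mathbb R^N). \tag{1}
$$

The conserved mass and energy are

$$
M=\int|u|^2,\qquad E=\frac12\int|\nabla u|^2-\frac1p\int|x|^{-b}|u|^p .
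$$

The notion of solution is recalled in Section 2.

**Theorem.** *Let $N\ge1$ and $0<b<2$. Let $u$ be an $H^1$ solution of (1) on a time interval $I$, with $E<0$. Then*

$$
|I|\le\frac{M\Lambda}{|E|},\qquad\text{where}\quad \Lambda=N+1+\big(20M^{2/N}\big)^{\frac1b-\frac12}. \tag{2}
$$

*In particular, every negative-energy solution blows up in finite time, both forward and backward.*

### Previous results

For $b=0$, negative energy implies blow-up for data of finite variance (Glassey [8]). Ogawa and Tsutsumi proved the same for radial data when $N\ge2$ [13], and for all data when $N=1$ [14]. Dinh [4] extended these results to $b>0$.

Cardoso and Farah [2, Theorem 1.1] removed the symmetry assumption for $b>0$, so the blow-up assertion above is theirs. To my knowledge their argument, used again in [3], is the simplest existing proof. It has three parts:

- A virial weight is built from four pieces, with an exponent tuned to $b$.
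- A weighted interpolation inequality, involving a $b$-dependent power of the weight, is proved separately for $N=1$, $N=2$ and $N\ge3$. Its statement, and hence the end of the proof, is different for $N=2$.
- Three pointwise inequalities for derivatives of the weight and their fractional powers are checked region by region.

Nguyen and Dinh recently used exponential virial weights for other equations. In [10] they treat radial solutions of a quadratic system with the weight $R^2(1-e^{-|x|^2/R^2})$. In [11] they treat nonradial solutions of the biharmonic analogue of (1) with a related weight. In both papers the nonlinear error is estimated by decomposing space into dyadic annuli, applying a Gagliardo–Nirenberg inequality on each annulus, and summing.

### What is new

We use the Gaussian weight of [10], and Step 1 below is the counterpart for (1) of the virial computations in [10, 11]. The new part is the treatment of the nonlinear error, which is the main work in both [2] and [11].

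We bound the potential $|x|^{-b}|u|^\alpha$ pointwise by $\varepsilon|u|^{4/N}+C_\varepsilon|x|^{-2}$. The weight cancels the inverse square. The remaining term does not involve $b$, and one application of the $L^1$ Sobolev inequality controls it in every dimension. This replaces the interpolation lemma and the region-by-region estimates of [2], and it needs no dyadic decomposition.

I claim no novelty for the auxiliary inequality (7). Localized inequalities of this type are classical (see [14] for $N=1$), and applying the $L^1$ Sobolev inequality to a power of the function is the device of Gagliardo and Nirenberg [12]. A full proof of (7) is included.

The explicit bound (2) is a by-product. It is not stated in [2], although a bound with unspecified constants could be extracted from the proof there. For scale-invariant lifespan bounds for the intercritical homogeneous equation, see Liu and Yang [9].

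## 2. Standard facts

**Solutions.** If $b<\min\{2,N\}$, every $u_0\in H^1$ generates a unique maximal solution $u\in C(I;H^1)$. It conserves $M$ and $E$, and $\|\nabla u(t)\|_2\to\infty$ at each finite endpoint of $I$ [7, Appendix K].

The statement in [2] also includes $N=1$, $1\le b<2$, which lies outside this local theory. In that range, a solution means any $u\in C(I;H^1(\mathbb R))$ that satisfies (1) in distributions on $\{x\ne0\}$ and has finite, constant mass and energy. Blow-up then means that the solution cannot exist on a half-line of times, as in the proof by contradiction in [2].

**The virial identity.** Let $\varphi$ be real and radial, and equal to a constant plus a Schwartz function. Then $t\mapsto\int\varphi|u|^2$ is $C^2$, and

$$
\begin{aligned}
\frac{d^2}{dt^2}\int\varphi|u|^2={}&4\operatorname{Re}\sum_{j,k}\int\partial_{jk}\varphi\,\partial_ju\,\partial_k\bar u-\int\Delta^2\varphi\,|u|^2\\
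&-\frac2p\int\Big(\alpha\Delta\varphi+2b\,\frac{x\cdot\nabla\varphi}{|x|^2}\Big)|x|^{-b}|u|^p .
\end{aligned} \tag{3}
$$

See [6, Proposition 7.2] or [5, Lemma 3.1]. This identity is also the starting point of [2]. The version for compactly supported weights implies the one stated here: constants contribute nothing, and every coefficient in (3) that involves $\varphi$ is bounded by a multiple of $\|\varphi\|_{C^4}$. The Appendix verifies (3) for our weight in the extra range $N=1$, $1\le b<2$.

**The $L^1$ Sobolev inequality.** For $h\in C_c^1(\mathbb R^N)$,

$$
\|h\|_{N/(N-1)}\le\|\nabla h\|_1 . \tag{4}
$$

See [12] or the proof of [1, Theorem 9.9]. For $N=1$ the left side is $\|h\|_\infty$, and (4) follows from the fundamental theorem of calculus.

## 3. Proof of the theorem

Put $g=e^{-|x|^2}$ and $w=1-g$. Since $se^{-s}\le1-e^{-s}\le s$ for $s\ge0$, we have

$$
|x|^2g\le w\le|x|^2,\qquad |\nabla w|=2|x|g\le2\sqrt w. \tag{5}
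$$

Define the following functions of time:

$$
V=\int w|u|^2,\qquad D=\int w|\nabla u|^2,\qquad P=\int w|x|^{-b}|u|^p,\qquad J=\int w|u|^{2+4/N}.
$$

**Step 1: the virial identity.** We have $\nabla w=2gx$ and $\partial_{jk}w=2g\delta_{jk}-4gx_jx_k$. Since $N\alpha+2b=4$, identity (3) reads

$$
V''=8\int g|\nabla u|^2-16\int g|x\cdot\nabla u|^2+\int\Delta^2g\,|u|^2-\frac8p\int(2-\alpha|x|^2)g\,|x|^{-b}|u|^p .
$$

Write $g=1-w$ in the first term and drop the second. In the third, $|\Delta^2g|\le\Delta^2g(0)=4N(N+2)$, because $\Delta^2g$ has nonnegative Fourier transform. In the fourth, (5) gives $(2-\alpha|x|^2)g\ge2-pw$. Hence

$$
V''\le16E+8(P-D)+4N(N+2)M. \tag{6}
$$

**Step 2: $P-D$ is bounded above in terms of the mass.** We first show that every $u\in H^1$ satisfies

$$
J\le A\,(D+M),\qquad A:=20M^{2/N}. \tag{7}
$$

By density and Fatou's lemma we may take $u\in C_c^\infty$. The function $h=w|u|^{2+2/N}$ then lies in $C^1_c$. By (5) and $2+2/N\le4$,

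$$
|\nabla h|\le\sqrt w\,|u|^{1+2/N}\big(2|u|+4\sqrt w\,|\nabla u|\big).
$$

Hölder's inequality, (4) and the Cauchy–Schwarz inequality give

$$
J=\int|u|^{2/N}h\le M^{1/N}\|h\|_{N/(N-1)}\le M^{1/N}\|\nabla h\|_1\le M^{1/N}\sqrt J\,\big(2\sqrt M+4\sqrt D\big).
$$

Since $(2\sqrt M+4\sqrt D)^2\le20(M+D)$, this proves (7).

Now $A>0$, because $E<0$. A weighted geometric mean of two nonnegative numbers is at most their sum, so

$$
|x|^{-b}|u|^\alpha=\Big(\frac{|u|^{4/N}}{A}\Big)^{1-\frac b2}\Big(\frac{A^{\frac2b-1}}{|x|^2}\Big)^{\frac b2}\le\frac{|u|^{4/N}}{A}+\frac{A^{\frac2b-1}}{|x|^2}.
$$

Multiply by $w|u|^2$ and integrate. Using $w\le|x|^2$ and (7), we get

$$
P\le\frac JA+A^{\frac2b-1}M\le D+\big(1+A^{\frac2b-1}\big)M. \tag{8}
$$

**Step 3: concavity.** Since $\Lambda^2\ge1+N(N+2)+A^{\frac2b-1}$, inequalities (6) and (8) give

$$
V''\le16E+8M\Lambda^2 .
$$

The symmetry $u\mapsto\lambda^{N/2}u(\lambda^2t,\lambda x)$ preserves $M$ and $\Lambda$, multiplies $E$ by $\lambda^2$, and divides $|I|$ by $\lambda^2$. It therefore leaves (2) unchanged, and we may assume $E=-M\Lambda^2$. Then

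$$
V''\le-8M\Lambda^2\qquad\text{and}\qquad0\le V\le M .
$$

Whenever $[t-\tau,t+\tau]\subset I$, it follows that

$$
-2M\le V(t+\tau)+V(t-\tau)-2V(t)\le-8M\Lambda^2\tau^2,
$$

so $2\tau\le1/\Lambda$. Thus $|I|\le1/\Lambda=M\Lambda/|E|$. ∎

## Appendix. The virial identity for $N=1$, $1\le b<2$

This appendix is needed only for the range outside the usual local theory. We verify (3) with $\varphi=w$ for solutions as defined in Section 2. Put $G=|x|^{-b}|u|^\alpha u$.

First let $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ be real. Let $v$ and $H$ be the mollifications in $x$ of $u$ and $G$, at a small scale. Near $\operatorname{supp}\varphi$, the function $v$ is $C^1$ in $t$ and smooth in $x$, and $iv_t+v_{xx}=-H$. Integration by parts gives

$$
\begin{aligned}
\frac d{dt}\int\varphi|v|^2&=2\operatorname{Im}\int\varphi'\bar vv_x-2\operatorname{Im}\int\varphi\bar vH,\\
\frac d{dt}\,2\operatorname{Im}\int\varphi'\bar vv_x&=4\int\varphi''|v_x|^2-\int\varphi''''|v|^2-2\operatorname{Re}\int(2\varphi'\bar v_x+\varphi''\bar v)H .
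\end{aligned}
$$

As the scale tends to zero, $v\to u$ in $H^1$ and $H\to G$ in $L^2(\operatorname{supp}\varphi)$, locally uniformly in time. So both identities hold for $(u,G)$. We have $\bar uG=|x|^{-b}|u|^p$ and $\operatorname{Re}(\bar u_xG)=\frac1p|x|^{-b}\partial_x|u|^p$. One more integration by parts gives (3) for this $\varphi$.

Next, $u(t)$ is continuous in $x$ and $|x|^{-b}$ is not integrable at the origin. Finite energy therefore forces $u(t,0)=0$. Hardy's inequality $\|f/x\|_2\le2\|f'\|_2$, valid when $f(0)=0$, gives $u/x\in C(I;L^2)$. Since also $u\in C(I;L^\infty)$ and $|x|^{-b}\le1+x^{-2}$, the three functions

$$
|u_x|^2,\qquad(1+x^{-2})|u|^2,\qquad|x|^{-b}|u|^p \tag{9}
$$

belong to $C(I;L^1)$.

Choose a smooth even $\chi$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. For $0<\delta<1/2$, apply (3) to

$$
\varphi_\delta(x)=\chi(x/\delta)\,\big(1-\chi(\delta x)\big)\,w(x),
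$$

which equals $w$ for $2\delta\le|x|\le1/\delta$. For $0\le j\le4$ we have $|\varphi_\delta^{(j)}|\le C|x|^{2-j}$ on $0<|x|\le1$ and $|\varphi_\delta^{(j)}|\le C$ on $|x|\ge1$, uniformly in $\delta$. All integrands in (3) are thus dominated by multiples of the functions in (9).

Letting $\delta\to0$ gives (3) for $w$ in the sense of distributions in $t$. Its right side is continuous in $t$, so $V\in C^2$ and the identity holds pointwise. ∎
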